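\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\numberwithin{equation}{section}

\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\def\Vol{\operatorname{Vol}}
\def\cR{\mathcal{R}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\K{K\"ahler }
\def\ddb{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Stability of K\"ahler tori]{A short proof of stability for K\"ahler tori with almost non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the K\"ahler-Ricci flow, Chu and Lee showed that a non-collapsing, $L^p$-bounded sequence of \K metrics with almost non-negative scalar curvature on a complex torus sub-converges weakly to a flat metric. We give a proof in which the flow is replaced by one integration by parts. It also shows that the metrics converge strongly.
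\end{abstract}

\maketitle

\section{Introduction}

By the work of Schoen-Yau \cite{SchoenYau1979} and Gromov-Lawson \cite{GromovLawson1980}, a metric of non-negative scalar curvature on a torus is flat. Gromov \cite{Gromov2014} asked whether this rigidity is stable: should non-collapsing metrics with almost non-negative scalar curvature approach a flat one in some weak sense? The topology has to be chosen with care, since such metrics can develop thin wells and short cuts; see the survey of Sormani \cite{Sormani2021} and the examples of Lee-Naber-Neumayer \cite{LeeNaberNeumayer2020}. Under bounds on the Ricci curvature, the diameter and the stable systole, Bryden-Xie \cite{BrydenXie2026} recently obtained measured Gromov-Hausdorff stability. For the parallel question about the positive mass theorem on \K manifolds, see Klemmensen \cite{Klemmensen2023}.

For \K metrics on a complex torus, Chu-Lee \cite[Theorem 1.1]{ChuLee2021} proved stability with no curvature assumption beyond the one on scalar curvature. The purpose of this note is to give an elementary proof of their theorem, in the following slightly stronger form.

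\begin{thm}\label{Main-Thm}
Let $M=\mathbb{C}^n/\Gamma$ be a complex torus with a \K metric $\omega_h$, and let $\Lambda>1$ and $n<p\leq+\infty$. Assume that the \K metrics $\omega_i$, $i\in\mathbb{N}$, satisfy
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $\Vol(M,\omega_i)\geq\Lambda^{-1}$;
\item[(ii)] $\|\tr_{\omega_h}\omega_i\|_{L^p(\omega_h)}\leq\Lambda$;
\item[(iii)] $\cR(\omega_i)\geq-i^{-1}$.
\end{enumerate}
Then there are a flat \K metric $\omega_\infty$ and a subsequence along which
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] $\omega_i\to\omega_\infty$ in $L^q$ for all $1\leq q<p$, and hence as currents;
\item[(b)] $v_i:=\omega_i^n/\omega_\infty^n\to1$ in $L^{q/n}(\omega_\infty)$ for all $0<q<p$, and hence the Riemannian volume measures converge weakly;
\item[(c)] $\displaystyle\limsup_{i\to+\infty}d_{\omega_i}(x,y)\leq d_{\omega_\infty}(x,y)$ for all $x,y\in M$.
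\end{enumerate}
\end{thm}

In \cite{ChuLee2021}, the convergence in (a) is that of currents, and (c) is obtained for $p=+\infty$. The proof there, which is the only earlier one we know of, runs the K\"ahler-Ricci flow from each $\omega_i$. It needs long time existence, uniform estimates of all orders at positive times, a separate argument to return to time zero, and a distance distortion estimate.

We keep only the first step of that proof, which writes $\omega_i$ as a flat metric $\a_i$ plus $\ddb$ of a bounded potential. The scalar curvature then enters through the inequality $\Delta_{\omega_i}w\geq\cR(\omega_i)\,w$ for $w=\a_i^n/\omega_i^n$. This is the classical Bochner inequality for a holomorphic volume form, as used in the vanishing theorems of Kobayashi-Wu \cite{KobayashiWu1970} and Yau \cite{Yau1974}. Our observation is that integrating it against the \K potential directly controls the eigenvalues of $\omega_i$ relative to $\a_i$. Part (c) follows from (a) by Morrey's inequality. For earlier uses of $L^p$ control of a metric to control its distance function, see Allen \cite{Allen2021} and Allen-Bryden \cite{AllenBryden2021}.

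At the end of the note we show, by a variant of the computation, that $L^1$ convergence holds on every compact \K manifold with $c_1=0$ as soon as the \K classes converge to a \K class. This is not needed for Theorem~\ref{Main-Thm}.

\section{Estimates using integration by parts}

We write $\Delta_\omega f=\tr_\omega\ddb f$ and $\cR(\omega)=\tr_\omega\Ric(\omega)$. The latter is half the Riemannian scalar curvature, and the factor plays no role. Constants $C$ are independent of $i$.

Any two metrics on $M$ are uniformly equivalent. So in Theorem~\ref{Main-Thm} we may assume, after enlarging $\Lambda$, that $\omega_h$ has constant coefficients. We first choose the flat reference metrics. The statement corresponds to \cite[Lemma 2.1 (a), (b)]{ChuLee2021}, and we give a direct proof by averaging.

\begin{lma}\label{reference}
Assume (i) and (ii). Then $\omega_i=\a_i+\ddb u_i$, where $\a_i$ is a \K metric with constant coefficients, $u_i\in C^\infty(M)$, and
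\begin{equation}\label{reference-bounds}
C^{-1}\omega_h\leq\a_i\leq C\omega_h,\qquad 0\leq u_i\leq C.
\end{equation}
\end{lma}

\begin{proof}
Let $\a_i$ be the average of all translates of $\omega_i$; that is, replace each coefficient of $\omega_i$ by its mean. Translations act trivially on cohomology, so $[\a_i]=[\omega_i]$. The $\partial\bar\partial$-lemma gives $u_i$, which we normalize by $\min_Mu_i=0$.

The constant $\tr_{\omega_h}\a_i$ is the mean of $\tr_{\omega_h}\omega_i$, so it is bounded above by (ii). The constant $\a_i^n/\omega_h^n$ equals $\Vol(M,\omega_i)/\Vol(M,\omega_h)$, so it is bounded away from zero by (i). These two facts give the bounds on $\a_i$.

Consequently $\Delta_{\omega_h}u_i=\tr_{\omega_h}\omega_i-\tr_{\omega_h}\a_i$ is bounded in $L^p$. The Green function $G(x-y)$ of $\omega_h$ has a singularity of order $|x-y|^{2-2n}$ (logarithmic if $n=1$). Since $p>n$, it belongs to $L^{p'}$, where $p'$ is the conjugate exponent of $p$. By Green's formula and H\"older's inequality,
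\[
\max_Mu_i-\min_Mu_i\leq2\|G\|_{L^{p'}}\|\Delta_{\omega_h}u_i\|_{L^p}\leq C.\qedhere
\]
\end{proof}

For \K metrics $\omega$ and $\a$, let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $\omega$ relative to $\a$, and put
\begin{equation}\label{Q}
Q(\omega,\a)=\tr_\a\omega+\tr_\omega\a-2n=\sum_{j=1}^n\frac{(\lambda_j-1)^2}{\lambda_j}\geq0.
\end{equation}
Thus $Q$ is small at a point only if all the $\lambda_j$ are close to $1$ there. The next lemma is the only place in the proof of Theorem~\ref{Main-Thm} where curvature is used.

\begin{lma}\label{key}
Let $\a$ and $\omega=\a+\ddb u$ be \K metrics on a compact complex manifold $M$, with $\Ric(\a)=0$, $\cR(\omega)\geq-\e$ and $u\geq0$. Then
\begin{equation}
\int_MQ(\omega,\a)\,\a^n\leq\e\int_Mu\,\a^n.
\end{equation}
\end{lma}

\begin{proof}
Let $w=\a^n/\omega^n$. Since $\ddb\log w=\Ric(\omega)-\Ric(\a)=\Ric(\omega)$, we have
\begin{equation}\label{Bochner}
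\Delta_\omega w\geq w\,\Delta_\omega\log w=\cR(\omega)\,w\geq-\e w.
\end{equation}
Using $\Delta_\omega u=n-\tr_\omega\a$, $w\,\omega^n=\a^n$ and $u\geq0$, we integrate by parts:
\begin{equation}\label{inverse-trace}
\int_M(\tr_\omega\a-n)\,\a^n=-\int_Mw\,\Delta_\omega u\;\omega^n=-\int_Mu\,\Delta_\omega w\;\omega^n\leq\e\int_Mu\,\a^n.
\end{equation}
It remains to add the identity
\begin{equation}\label{trace}
\int_M(\tr_\a\omega-n)\,\a^n=\int_M\Delta_\a u\;\a^n=0.\qedhere
\end{equation}
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{Main-Thm}]
By \eqref{reference-bounds}, a subsequence of the $\a_i$ converges to a \K metric $\omega_\infty$ with constant coefficients, which is therefore flat. Lemmas~\ref{reference} and~\ref{key} give
\[
\int_MQ(\omega_i,\a_i)\,\omega_h^n\leq Ci^{-1}.
\]
Along a further subsequence, $Q(\omega_i,\a_i)\to0$ almost everywhere. By \eqref{Q},
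\begin{equation}\label{ae}
\omega_i\to\omega_\infty\quad\text{almost everywhere on }M.
\end{equation}

The functions $|\omega_i-\omega_\infty|_{\omega_\infty}$ and $|v_i-1|^{1/n}$ thus tend to zero almost everywhere. Both are at most $C(1+\tr_{\omega_h}\omega_i)$, so they are bounded in $L^p$ by (ii). By Vitali's convergence theorem they tend to zero in $L^q$ for every $0<q<p$. This proves (a) and (b), with the convergence of the volume measures given by $q=n$.

For (c), fix $x,y\in M$ and $q\in(n,p)$. Norms and volumes below refer to $\omega_\infty$. Let $\sigma_i$ be the largest eigenvalue of $\omega_i$ relative to $\omega_\infty$, so that $\sigma_i\to1$ in $L^q$ by (a). The function $f_i=d_{\omega_i}(x,\cdot)$ is $1$-Lipschitz for $\omega_i$, and hence
\[
f_i(x)=0,\qquad|df_i|^2\leq\sigma_i\quad\text{almost everywhere}.
\]
Since $2q>2n=\dim_{\mathbb{R}}M$, Morrey's inequality shows that $f_i$ is bounded in $C^{0,1-n/q}$ and in $W^{1,2q}$. Choose a subsequence along which $f_i(y)$ tends to its upper limit and $f_i$ converges to some $f$, uniformly and weakly in $W^{1,2q}$. For every ball $B$,
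\[
\int_B|df|^2\leq\liminf_{i\to+\infty}\int_B|df_i|^2\leq\lim_{i\to+\infty}\int_B\sigma_i=\Vol(B).
\]
So $|df|\leq1$ almost everywhere, and $f$ is $1$-Lipschitz for $\omega_\infty$. As $f(x)=0$, we conclude that $\limsup_id_{\omega_i}(x,y)=f(y)\leq d_{\omega_\infty}(x,y)$.
\end{proof}

We close with an extension of \cite[Theorem 3.1]{ChuLee2021} that needs no $L^p$ bound. The function $\log w$ in its proof is, up to sign, the one to which the maximum principle is applied in \cite[Lemma 2.1 (c)]{ChuLee2021}, following He-Zeng \cite{HeZeng2019}. We integrate its exponential instead. Integral estimates for exponentials of similar functions appear in the work of Chen-Cheng \cite{ChenCheng2021}.

\begin{thm}\label{CY-Thm}
Let $M$ be a compact connected \K manifold with $c_1(M)=0$. Let $\omega_i$ be \K metrics with $\cR(\omega_i)\geq-i^{-1}$ whose classes converge to a \K class, and let $\omega_\infty$ be the Ricci flat metric in that class. Then $\omega_i\to\omega_\infty$ and $v_i\to1$ in $L^1$. If moreover (ii) holds for some \K metric $\omega_h$ and some $p>n$, then so do (a), (b) and (c).
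\end{thm}

\begin{proof}
By the Calabi-Yau theorem \cite{Yau1978}, $[\omega_i]$ contains a unique Ricci flat metric $\a_i$. Uniqueness and the implicit function theorem for the Monge-Amp\`ere equation at $\omega_\infty$ show that $\a_i\to\omega_\infty$ smoothly. Write $\omega_i=\a_i+\ddb u_i$, now with $\max_Mu_i=0$.

We use the following estimate of Tian \cite[Proposition 2.1]{Tian1987}. For a \K metric $\chi$ on $M$ there are $a,C>0$ such that $\int_Me^{-au}\chi^n\leq C$ for all $u\in C^2(M)$ with $\chi+\ddb u\geq0$ and $\max_Mu=0$. Let $\fint$ denote the average over $M$ with respect to $\a_i^n$. Taking $\chi=2\omega_\infty$ gives $\fint e^{-au_i}\leq C$ for large $i$.

Put $\delta=i^{-1/2}$ and $w=e^{-\delta u_i}\a_i^n/\omega_i^n$. As in \eqref{Bochner},
\[
\Delta_{\omega_i}w\geq w\,\Delta_{\omega_i}\log w\geq\delta w\,(\tr_{\omega_i}\a_i-n-\delta).
\]
Integrate this against $\omega_i^n$. Using $u_i\leq0$ and Jensen's inequality, we get for large $i$
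\[
\fint\tr_{\omega_i}\a_i\leq\fint e^{-\delta u_i}\tr_{\omega_i}\a_i\leq(n+\delta)\fint e^{-\delta u_i}\leq(n+\delta)\,C^{\delta/a},
\]
and the right side tends to $n$. By \eqref{trace}, $\fint\tr_{\a_i}\omega_i=n$. Hence $\fint Q(\omega_i,\a_i)\to0$. By the Cauchy-Schwarz inequality, the eigenvalues $\lambda_j$ of $\omega_i$ relative to $\a_i$ satisfy
\[
\Big(\fint\sum_j|\lambda_j-1|\Big)^2\leq\fint\sum_j\lambda_j\cdot\fint\sum_j\frac{(\lambda_j-1)^2}{\lambda_j}=n\fint Q(\omega_i,\a_i)\to0.
\]
Thus $\omega_i\to\omega_\infty$ in $L^1$, and so $v_i\to1$ in measure. Since $v_i\geq0$ and $\int_Mv_i\,\omega_\infty^n=\int_M\omega_i^n\to\int_M\omega_\infty^n$, Scheff\'e's lemma gives $v_i\to1$ in $L^1$.

Finally, every subsequence has a further subsequence satisfying \eqref{ae}. From that point on, the proof of Theorem~\ref{Main-Thm} used only (ii), so the last assertion follows.
\end{proof}

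On a torus, the bounds on $\a_i$ in Lemma~\ref{reference} need only (i) and an $L^1$ bound in (ii). Theorem~\ref{CY-Thm} therefore shows that (i), (iii) and (ii) with $p=1$ already give a subsequence along which both the metrics and the volume forms converge in $L^1$ to those of a flat torus.

\end{document}
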